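\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\arraystretch}{1.2}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Moduli of pointed K3 surfaces in small characteristic}
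\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic two the moduli space of $n$-pointed polarized K3 surfaces of degree at most ten is unirational for every $n$. Over the complex numbers, these spaces have Kodaira dimension $19$ when $n$ is large. We obtain similar results for smaller degrees in characteristics three and five.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\calF_{g,n}$ be the moduli space of primitively polarized K3 surfaces of degree $2g-2$ with $n$ marked points. Over the complex numbers, its birational type has been studied by Farkas--Verra \cite{FV}, Barros \cite{Barros} and Ma \cite{Ma}. If $g$ and $n$ are small, then $\calF_{g,n}$ is unirational, because the surface moves in a linear system and each marked point imposes a linear condition. This argument stops when the linear system is exhausted, and Ma showed that the conclusion fails as well: for fixed $g$, the Kodaira dimension of $\calF_{g,n}$ equals $19$ for all large $n$. For instance, the space of $n$-pointed complex quartic surfaces is unirational for $n\le 34$ and is not uniruled for $n\ge 35$.

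In characteristic $p>0$, pluricanonical forms do not obstruct unirationality \cite{Shioda}, so one has to ask again whether such a transition takes place. Sawin \cite{Sawin} considered this problem for the moduli spaces $M_{1,n}$ of pointed elliptic curves. He proved that they are not uniruled for $n\ge p\ge 11$, and he asked whether in some characteristic they are uniruled, or even unirational, for infinitely many $n$. We show that for K3 surfaces the corresponding question has a positive answer. To our knowledge, no space $\calF_{g,n}$ of non-negative Kodaira dimension over $\mathbb{C}$ was previously known to become uniruled in positive characteristic.

We do not move the surface in a large linear system. Instead, we move it in a pencil $\varphi=t$, and we let each marked point travel along an affine line on which $\varphi$ is an additive polynomial plus a constant. Marking a point then amounts to an additive base change of the $t$-line. A fiber product of any number of such base changes is a torsor under a one-dimensional unipotent group. If it is connected, it becomes an affine line over a purely inseparable extension of the field of parameters, and such extensions preserve unirationality. Additive base changes have been used before to produce abelian varieties of large rank over rational function fields \cite{PU}; see also \cite{CUV} for curves with many rational points over such fields.

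The resulting criterion is Theorem \ref{thm:criterion}. To apply it, we place the general K3 surface in a threefold that is covered by a unirational family of suitable curves. In degrees $6$ and $8$ this requires special normal forms, which come from a rational hyperplane section and from a special pencil in the net of quadrics, respectively.

Theorems \ref{thm:deg2}, \ref{thm:char2} and \ref{thm:uniruled} together give our main result.

\begin{theorem*}
Let $\Bbbk$ be an algebraically closed field of characteristic $p$.
\begin{enumerate}
\item If $p=2$ and $2\le g\le 6$, or if $p=3$ and $g=2$, then $\calF_{g,n}$ is unirational over $\Bbbk$ for every $n$.
\item If $p=3$ and $g\in\{3,4\}$, or if $p=5$ and $g=2$, then $\calF_{g,n}$ is uniruled over $\Bbbk$ for every $n$.
\end{enumerate}
\end{theorem*}

Table \ref{tbl:comparison} at the end of the paper compares this with the known bounds over $\mathbb{C}$. We do not know what happens for the remaining pairs $(p,g)$.

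\section{Notation}\label{sec:notation}

We fix an algebraically closed field $\Bbbk$ of characteristic $p>0$.

\begin{itemize}
\item A \emph{variety} over a field $K$ is a geometrically integral separated $K$-scheme of finite type. The dominant maps in the definitions of \emph{unirational} and \emph{uniruled} may be inseparable.
\item $K^{\perf}$ is the perfect closure and $\overline{K}$ is an algebraic closure of $K$.
\item A polynomial is \emph{additive} if it has the form $\sum_j a_jz^{p^j}$.
\item $\calF_g$ is the reduced coarse moduli space of K3 surfaces over $\Bbbk$ with a primitive ample line bundle of degree $2g-2$. We call $g$ the \emph{genus}.
\item $\calF_{g,n}$ is the reduced coarse space of the $n$-th fiber power of the universal family.
\end{itemize}

The moduli stack of primitively polarized K3 surfaces of genus $g$ is a separated Deligne--Mumford stack of finite type \cite{Rizov}. It has pure dimension $19$ \cite{Deligne} and is irreducible in every characteristic \cite[Theorem A]{Madapusi}. Hence $\calF_{g,n}$ is irreducible, too.

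We call a polarized K3 surface $S$ over an extension $E$ of $\Bbbk$ \emph{generic} if $\Spec E$ maps to the generic point of $\calF_g$. In this case, the generic point of $S^n$ maps to the generic point of $\calF_{g,n}$. If $P$ is a $\Bbbk$-variety carrying a family of polarized K3 surfaces and the fibers of $P\to\calF_g$ have dimension at most $\dim P-19$, then the member over $\Bbbk(P)$ is generic. A surface that specializes to a generic one is generic.

\section{Additive curves}

\subsection{Purely inseparable extensions}
We call a field extension $L/K$ \emph{perfectly unirational} if $L$ embeds over $K$ into $K(x_1,\dots,x_m)^{\perf}$ for some indeterminates $x_i$.

\begin{lemma}\label{lem:perfect}
If $L/K$ and $M/L$ are perfectly unirational, then so is $M/K$. If $K$ is perfect and $L/K$ is finitely generated and perfectly unirational, then $L$ is contained in a purely transcendental extension of $K$ of finite transcendence degree.
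\end{lemma}

\begin{proof}
An embedding $L\subseteq K(x)^{\perf}$ extends to an embedding $L(y)^{\perf}\subseteq K(x,y)^{\perf}$, which gives the first claim. If $K$ is perfect, then $K(x)^{\perf}$ is the increasing union of the purely transcendental extensions $K(x_1^{1/p^e},\dots,x_m^{1/p^e})$, which gives the second.
\end{proof}

\subsection{Fiber products of additive covers}
Let $L$ be a perfect field of characteristic $p$. For a non-zero additive polynomial $A=\sum_{j=0}^ra_jz^{p^j}$ over $L$, consider the $\bbF_p$-vector space
$$
\Lambda(A)=\{\lambda\in\overline{L} : \lambda A=h^p-h \text{ for some additive } h\in\overline{L}[z]\}.
$$
If $h=\sum h_jz^{p^j}$, this condition reads $\lambda a_j=h_{j-1}^p-h_j$ with $h_{-1}=h_r=0$. Taking a telescoping sum, we see that every $\lambda\in\Lambda(A)$ satisfies
\begin{equation}\label{eq:adjoint}
\sum_{j=0}^r(\lambda a_j)^{p^{r-j}}=0.
\end{equation}
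In particular, $\lambda$ is algebraic over the field generated by the $a_j$.

\begin{proposition}\label{prop:line}
Let $A_1,\dots,A_n$ be non-zero additive polynomials over $L$, let $c_1,\dots,c_n\in L$, and let $Z\subseteq\bbA_L^{n+1}$ be the curve
$$
c_1+A_1(z_1)=\dots=c_n+A_n(z_n)=t.
$$
If the sum of the subspaces $\Lambda(A_i)\subseteq\overline{L}$ is direct, then $Z_{\red}\cong\bbA_L^1$.
\end{proposition}

\begin{proof}
First, we work over $\overline{L}$ and show that $Z$ is irreducible. Write $A_i(z)=B_i(z^{p^{e_i}})$ with $B_i$ additive and separable. Replacing $A_i$ by $B_i$ changes $Z$ by a homeomorphism, and $\Lambda(B_i)\subseteq\Lambda(A_i)$. So we may assume that the $A_i$ are separable. Then $Z$ is an \'etale torsor over the $t$-line under $E=\prod E_i$, where $E_i$ is the group of roots of $A_i$.

Let $\chi_i:E_i\to\bbF_p$ be a non-zero character. The polynomial $\prod_{e\in\ker\chi_i}(z-e)$ is additive, and a scalar multiple $h_i$ of it restricts to $\chi_i$ on $E_i$. Since $h_i^p-h_i$ has degree $|E_i|$ and vanishes on $E_i$, it equals $\lambda_iA_i$ with $0\ne\lambda_i\in\Lambda(A_i)$. For $\chi_i=0$, put $h_i=0$ and $\lambda_i=0$. The function $u=\sum h_i(z_i)$ shows that the $\bbF_p$-torsor induced from $Z$ by the character $(\chi_1,\dots,\chi_n)$ of $E$ is
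$$
u^p-u=\sum_i\lambda_i(t-c_i).
$$
If $Z$ is disconnected, then the stabilizer of a component lies in the kernel of a non-zero character, and the induced torsor is trivial. A polynomial of degree one in $t$ is not of the form $u^p-u$, so $\sum\lambda_i=0$. This contradicts our assumption. Thus, the smooth curve $Z$ is connected, hence irreducible.

Now we return to the original $A_i$ and to the field $L$. The curve $Z$ is a torsor under the subgroup scheme $G\subseteq\bbG_a^{n+1}$ defined by $A_1(z_1)=\dots=A_n(z_n)=t$. As $L$ is perfect, $G_{\red}$ is a smooth subgroup and $Z_{\red}$ is a torsor under it. We have just seen that $G_{\red}$ is connected. A smooth connected one-dimensional unipotent group over a perfect field is isomorphic to $\bbG_a$ \cite[\S 15]{Borel}, and $H^1(L,\bbG_a)=0$.
\end{proof}

\subsection{The unirationality criterion}

\begin{theorem}\label{thm:criterion}
Let $K$ be a perfect field of characteristic $p$ and let $\varphi_0,\psi_1,\dots,\psi_N$ be regular functions on a $K$-variety $U$. Assume that there are a $K$-unirational variety $T$ and a dominant morphism $\gamma:T\times\bbA^1\to U$ with the following properties, where $z$ is the coordinate on $\bbA^1$.
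\begin{enumerate}
\item[(a)] We have $\varphi_0\circ\gamma=c+\sum_{j=0}^r a_jz^{p^j}$ with $c,a_j\in\calO(T)$.
\item[(b)] We have $\psi_i\circ\gamma=b_i+v_iz$ with $b_i,v_i\in\calO(T)$, and the functions $v_1,\dots,v_N$ span a $K$-vector space of dimension at least $2$.
\end{enumerate}
Let $\mu_1,\dots,\mu_N,t$ be indeterminates and assume that the hypersurface
$$
X=\Big\{\varphi_0+\sum\mu_i\psi_i=t\Big\}\subseteq U_{K(\mu,t)}
$$
is geometrically integral. Then, for every $n$, the function field of the $K(\mu,t)$-variety $X^n$ is perfectly unirational over $K$.
\end{theorem}

\begin{proof}
We may assume that $T$ is affine and $n\geq 1$. Put $K_1=K(\mu)$ and $\varphi=\varphi_0+\sum\mu_i\psi_i$, so that $X$ is the generic fiber of $\varphi:U_{K_1}\to\bbA^1$. We have $\varphi\circ\gamma=c'+A(z)$, where $c'=c+\sum\mu_ib_i$ and
$$
A(z)=(a_0+\mu\cdot v)z+\sum_{j=1}^ra_jz^{p^j}.
$$
This polynomial is non-zero, since $v\ne0$. Let $L=K_1(T^n)^{\perf}$, and let $c_i$ and $A_i$ be the pullbacks of $c'$ and $A$ along the $i$-th projection of $T^n$.

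We claim that the sum of the $\Lambda(A_i)$ is direct. Suppose that $\sum\lambda_i=0$ with $\lambda_i\in\Lambda(A_i)$ and, say, $\lambda_1\ne0$. By \eqref{eq:adjoint}, $\lambda_1$ is algebraic over the function field of the first factor of $T_{K_1}^n$, and also over the function field of the product of the other factors. These two fields are algebraically independent over $K_1$, so $\lambda_1\in\overline{K}_1$. As $T$ is geometrically integral, \eqref{eq:adjoint} is then an identity of regular functions on $T_{\overline{K}_1}$. Evaluating it at a point $\tau\in T(\overline{K})$, we find that $\mu\cdot v(\tau)$ is algebraic over $\overline{K}(\lambda_1)$. By (b), there are $\tau,\tau'\in T(\overline{K})$ such that the vectors $v(\tau)$ and $v(\tau')$ are linearly independent. Then $\mu\cdot v(\tau)$ and $\mu\cdot v(\tau')$ are algebraically independent over $\overline{K}$, so they cannot both be algebraic over $\overline{K}(\lambda_1)$. This proves the claim. By Proposition \ref{prop:line}, the curve $Z$ defined by the $c_i$ and $A_i$ satisfies $Z_{\red}\cong\bbA^1_L$.

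Let $T'\subseteq T_{K_1}$ be the open set on which the leading coefficient of $A$ is invertible, and let $W$ be the $n$-th fiber power of $\varphi\circ\gamma:T'\times\bbA^1\to\bbA^1$. The natural map from $W$ to the product of $T'^n$ and the $t$-line is finite and flat, so every component of $W$ dominates this product. Since $W\times_{T'^n}\Spec L=Z$, the scheme $W$ is irreducible and the function field of $W_{\red}$ embeds into $L(Z_{\red})\cong L(z)$.

Finally, $\gamma$ induces a dominant map between the generic fibers over the $t$-line. Its $n$-th power is a dominant map $W_{K_1(t)}\to X^n$. Hence, the function field of $X^n$ embeds into $L(z)$ over $K$. Since $T$ is unirational, $L(z)/K$ is perfectly unirational by Lemma \ref{lem:perfect}.
\end{proof}

\begin{corollary}\label{cor:criterion}
In Theorem \ref{thm:criterion}, suppose that $K=\Bbbk(P)^{\perf}$ for a unirational $\Bbbk$-variety $P$, and that $X$ is a non-empty open subset of a generic K3 surface of genus $g$. Then $\calF_{g,n}$ is unirational for every $n$.
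\end{corollary}

\begin{proof}
The function field of $\calF_{g,n}$ is finitely generated over $\Bbbk$ and embeds into that of $X^n$. Now apply Theorem \ref{thm:criterion} and Lemma \ref{lem:perfect}.
\end{proof}

\begin{remark}\label{rem:setup}
In all applications, $U$ is an affine chart of a projective threefold, and $\varphi_0=0$ is the affine equation of the member over $K$ of a family of K3 surfaces parametrized by $P$. The functions $1,\psi_1,\dots,\psi_N$ belong to the same complete linear system as $\varphi_0$. Thus, $X$ is an open subset of a K3 surface that specializes to the given one at $\mu=t=0$. So the last assumption of Corollary \ref{cor:criterion} holds as soon as $P$ dominates $\calF_g$.
\end{remark}

\section{K3 surfaces of degree $2$}

\subsection{Normal forms}
A smooth surface
\begin{equation}\label{eq:double}
w^2+A(x,y,u)w+B(x,y,u)=0,\qquad \deg A=3,\quad \deg B=6,
\end{equation}
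in $\bbP(1,1,1,3)$ is a polarized K3 surface of degree $2$. If $p\ne2$, we can write it as $w^2=f(x,y,u)$. If $p=2$, the term $Aw$ stays, and $B$ is determined only modulo the sextics $C^2+AC$, as for double planes of lower degree \cite[\S 3.1]{DM}.

\begin{proposition}\label{prop:deg2}
If $p=2$, the smooth surfaces \eqref{eq:double} dominate $\calF_2$. If $p\neq 2$, the same holds for the smooth surfaces
\begin{equation}\label{eq:bitangent}
w^2=xy\,q(x,y)^2+u\,G(x,y,u),\qquad \deg q=2,\quad \deg G=5.
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eq:double} is a presentation of the section ring of the polarization. So an isomorphism of two such polarized surfaces is given by a linear substitution in $x,y,u$ and a substitution $w\mapsto w+C$ with $C$ a cubic form; a rescaling of $w$ can be absorbed into the former.

If $p=2$, the surface $w^2+x^3w+xy^5+yu^5=0$ is smooth. Hence, the smooth surfaces \eqref{eq:double} form an open subset of $\bbA^{38}$. The fibers of the map to $\calF_2$ have dimension at most $9+10=38-19$.

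If $p\ne2$, the surfaces $w^2=f$ depend on $28$ parameters and the fibers have dimension at most $9$, so they dominate $\calF_2$. Consider the map
$$
(\sigma,q,h,G)\mapsto\sigma^*(q^2h+uG)
$$
to the space of ternary sextics, where $\sigma\in\GL_3$ and $q,h$ are binary quadratic forms in $x,y$. Take $\sigma=1$, and take $q$ coprime to $h$ and to $G(x,y,0)$. The image of the differential contains all multiples of $u$. Modulo these, it contains the forms $q(2h\,\delta q+q\,\delta h)$, which are all the multiples of $q$. It also contains the products of $G(x,y,0)$ with linear forms, which span the binary sextics modulo $q$. So the map is dominant. A general $h$ becomes $xy$ after a linear change of $x$ and $y$.
\end{proof}

\subsection{Unirationality}

\begin{theorem}\label{thm:deg2}
If $p\in\{2,3\}$, then $\calF_{2,n}$ is unirational for every $n$.
\end{theorem}

\begin{proof}
Let $P$ be the space of coefficients of \eqref{eq:double} if $p=2$, and of $(q,G)$ in \eqref{eq:bitangent} if $p=3$. Let $K=\Bbbk(P)^{\perf}$ and let $U=\bbA^3$ be the chart $u=1$. By Proposition \ref{prop:deg2} and Remark \ref{rem:setup}, it suffices to find the data of Theorem \ref{thm:criterion}.

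\smallskip
\noindent\underline{Case $p=2$}
\smallskip

\noindent Put $\varphi_0=w^2+Aw+B$ and $(\psi_1,\psi_2)=(w,xw)$. Let $T=\bbA^2$ and $\gamma(x,y;z)=(x,y,z)$. Then $\varphi_0\circ\gamma=B+Az+z^2$ and $(v_1,v_2)=(1,x)$, so (a) and (b) hold.

\smallskip
\noindent\underline{Case $p=3$}
\smallskip

\noindent Put $\varphi_0=w^2-f$ and $(\psi_1,\psi_2)=(x,y)$. Here $f=f_6+f_5+\dots+f_0$, where $f_6=xyq^2$ and the other $f_j$ are generic binary forms of degree $j$. We restrict $f$ to the lines $(x,y)=(s^2z+r,z)$ and write
$$
f(s^2z+r,z)=\sum_{j=0}^6e_j(s,r)z^j.
$$
Then $e_6=m^2$ for $m=s\,q(s^2,1)$, and $e_5=r\,(\partial_xf_6)(s^2,1)+f_5(s^2,1)$, where $\partial_xf_6\ne0$. Define
$$
w_2=\frac{e_5}{2m},\qquad w_1=\frac{e_4-w_2^2}{2m},\qquad w_0=\frac{e_2-w_1^2}{2w_2}.
$$
Let $T$ be the open subset $me_5\neq 0$ of the $(s,r)$-plane and put
$$
\gamma(s,r;z)=\big(s^2z+r,\ z,\ mz^3+w_2z^2+w_1z+w_0\big).
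$$
By construction, the coefficients of $z^6,z^5,z^4$ and $z^2$ in $\varphi_0\circ\gamma$ vanish, which is (a). We have $(v_1,v_2)=(s^2,1)$, which gives (b).

It remains to see that $\gamma$ is dominant. Let $D$ be the component of the curve $e_5=0$ that dominates the $s$-line. Along $D$, the function $w_2$ vanishes and $w_1$ is regular. The function $e_2-w_1^2$ does not vanish along $D$: it contains the summand $f_2(s^2,1)$, and the coefficients of $f_2$ occur neither in its other terms nor in the equation of $D$. Hence, $w\circ\gamma$ has a pole along $D\times\bbA^1$. This divisor dominates the $(x,y)$-plane, because the direction of the lines varies along $D$. So its valuation is trivial on $K(x,y)$, and $w\circ\gamma$ is transcendental over $K(x,y)$.
\end{proof}

\section{K3 surfaces of degrees $4$, $6$, $8$ and $10$}

In this section, $p=2$. In each degree, we give a rational parameter space $P$ that dominates $\calF_g$, and a family of lines $\gamma$ over $K=\Bbbk(P)^{\perf}$. The functions $\psi_i$ will be affine coordinates, so condition (b) of Theorem \ref{thm:criterion} says that the direction of the lines in these coordinates is not constant. Condition (a) holds whenever $\varphi_0$ has degree at most $2$ on the lines.

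\subsection{Quartic surfaces}\label{ss:quartic}
Let $P$ be the space of quartic forms that define smooth surfaces in $\bbP^3$. It dominates $\calF_3$, since the fibers are $\GL_4$-orbits and $35-16=19$. On $U=\bbA^3$, let $\varphi_0=F_4+\dots+F_0$ be the generic polynomial of degree $4$, decomposed into homogeneous parts, and let $\psi_i=x_i$.

\begin{proposition}\label{prop:quartic}
There are $T$ and $\gamma$ as in Theorem \ref{thm:criterion}.
\end{proposition}

\begin{proof}
For $x\in\bbA^3$ and $v=(v_1,v_2,1)$, the coefficient of $z^3$ in $\varphi_0(x+zv)$ is
$$
e(x,v)=F_3(v)+\sum_{i=1}^3x_i\,(\partial_iF_4)(v).
$$
Let $T\subseteq\bbA^3\times\bbA^2$ be defined by $e=0$ and $(\partial_1F_4)(v)\ne0$, and put $\gamma(x,v;z)=x+zv$. Solving for $x_1$ identifies $T$ with an open subset of $\bbA^4$. Only $1,z,z^2$ and $z^4$ occur in $\varphi_0\circ\gamma$, so (a) holds, and (b) is clear. For $x\in\Bbbk^3$, the cubic $e(x,\cdot)$ is generic over the field generated by the coefficients of $F_4$. So it has a zero outside the curve $\partial_1F_4=0$. Thus, the image of $\gamma$ contains $\Bbbk^3$ and is dense.
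\end{proof}

\subsection{Surfaces of degree $6$}\label{ss:sextic}
Let $q=x_1x_2+x_3x_4$ and let $b$ be its polar form. The quadric $Q=\{x_0^2=q\}\subseteq\bbP^4$ is smooth, and its section $Q_0$ by $x_0=0$ is $\bbP^1\times\bbP^1$.

Let $M$ be the variety of unramified morphisms $f:\bbP^1\to Q_0$ both of whose components have degree $3$. It is non-empty: for $\alpha\in\Bbbk\setminus\{0,1\}$, the maps $s^3$ and $(s+1)^3/(s+\alpha)^3$ have no common ramification point. So $M$ is rational of dimension $14$. Since $\bbP^1$ is simply connected, every $f\in M$ is birational onto its image $\Gamma_f\in|\calO_{Q_0}(3)|$. We let $P$ be the variety of pairs $(f,S)$, where $S\in|\calO_Q(3)|$ is smooth and $S\cap Q_0=\Gamma_f$.

\begin{lemma}\label{lem:sextic}
The variety $P$ is non-empty and rational, and it dominates $\calF_4$.
\end{lemma}

\begin{proof}
Fix $f$ and a cubic form $C(x_1,\dots,x_4)$ that cuts out $\Gamma_f$ on $Q_0$. The members of $|\calO_Q(3)|$ that meet $Q_0$ in $\Gamma_f$ are given by $C+x_0R$ with $R\in H^0(Q,\calO_Q(2))$. They form an affine space of dimension $14$. A general one is smooth outside $Q_0$ by Bertini's theorem, since the linear system defines an embedding there. It is smooth at the smooth points of $\Gamma_f$. At each of the finitely many singular points of $\Gamma_f$, it is singular for only one value of $R$ at that point. So $P$ is a non-empty open subset of a projective bundle over $M$, and $\dim P=28$.

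Now fix a polarized K3 surface $S$ in the image of $P$. An unramified morphism $\bbP^1\to S$ has normal bundle $\calO_{\bbP^1}(-2)$. Hence, there are finitely many such morphisms of degree $6$, up to the action of $\PGL_2$. Given one of them, the embedding $S\subseteq\bbP^4$ is determined up to a projective transformation that preserves the hyperplane $x_0=0$ and the unique quadric $Q$ containing $S$. Such a transformation fixes the strange point $[1:0:0:0:0]$ of $Q$, so it lies in the orthogonal group of $q$, which has dimension $6$. Therefore, the fibers of $P\to\calF_4$ have dimension at most $3+6=28-19$.
\end{proof}

Let $U=Q\setminus Q_0=\{q=1\}\subseteq\bbA^4$, let $\varphi_0=(C+x_0R)/x_0^3$ be the equation of the generic member, and let $\psi_i=x_i$ for $1\le i\le4$.

\begin{proposition}\label{prop:sextic}
There are $T$ and $\gamma$ as in Theorem \ref{thm:criterion}.
\end{proposition}

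\begin{proof}
Write $f$ as $s\mapsto[v(s)]$, where $v(s)\in K[s]^4$ has degree $6$ and no zeros. Put
$$
T=\{(s,x)\in\bbA^1\times U : b(x,v(s))=0\},\qquad \gamma(s,x;z)=x+zv(s).
$$
The map $\gamma$ takes values in $U$, since $q(v(s))=0$. For a non-zero isotropic vector $v$, the quadratic space $v^\perp/v$ is a hyperbolic plane. So every fiber of $T\to\bbA^1$, including the generic one, is isomorphic to $\bbA^1\times\bbG_m$ over its residue field. It follows that $T$ is a $K$-rational variety.

For general $x\in U$, the polynomial $b(x,v(s))$ has degree $6$ in $s$ and hence has a root. So $\gamma$ is dominant. The coefficient of $z^3$ in $\varphi_0\circ\gamma$ is $C(v(s))=0$, which gives (a). Condition (b) holds because $f$ is not constant.
\end{proof}

\subsection{Surfaces of degree $8$}\label{ss:octic}
A smooth complete intersection $S$ of three quadrics in $\bbP^5$ is a K3 surface of degree $8$, and its hyperplane class is primitive. Indeed, otherwise it is $2L$ with $L^2=2$. Then $h^0(L)\ge3$, so a curve in $|L|$ lies in a plane. This curve has degree $4$ and arithmetic genus $2$, which is impossible. The nets of quadrics depend on $54$ parameters and $\dim\PGL_6=35$, so these surfaces dominate $\calF_5$.

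We use coordinates $u_1,u_2,x_0,\dots,x_3$ on $\bbP^5$. Let $P$ be the space of triples
\begin{equation}\label{eq:octic}
Q_1=u_1l_1(x)+q_1(x),\qquad Q_2=u_2l_2(x)+q_2(x),\qquad Q_3(u,x),
\end{equation}
where the $l_i$ are linear forms and $q_1,q_2,Q_3$ are quadratic forms.

\begin{lemma}\label{lem:octic}
A general net of quadrics in $\bbP^5$ has a basis of the form \eqref{eq:octic} in suitable coordinates. In particular, a general point of $P$ defines a smooth surface, and these surfaces dominate $\calF_5$.
\end{lemma}

\begin{proof}
We show that the natural map from $\GL_6\times\GL_3\times P$ to the space of all triples of quadratic forms has surjective differential at a general point of $\{1\}\times\{1\}\times P$. Modulo the tangent space of $P$, a tangent vector $(\delta Q_1,\delta Q_2,\delta Q_3)$ is determined by $14$ coefficients, which we divide into three groups:
\begin{enumerate}
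\item[(i)] those of $u_2x_0,\dots,u_2x_3$ and $u_1u_2$ in $\delta Q_1$, and that of $u_2^2$ in $\delta Q_2$;
\item[(ii)] those of $u_1x_0,\dots,u_1x_3$ and $u_1u_2$ in $\delta Q_2$, and that of $u_1^2$ in $\delta Q_1$;
\item[(iii)] that of $u_2^2$ in $\delta Q_1$ and that of $u_1^2$ in $\delta Q_2$.
\end{enumerate}
For $\xi\in\Bbbk^4$ and $\alpha,\beta\in\Bbbk$, combine the infinitesimal substitution $\delta x=u_2\xi$, $\delta u_1=\alpha u_2$ with the addition of $\beta Q_2$ to $\delta Q_1$. This affects only the coefficients in (i), and it gives them the values
$$
\big(b_1(\xi,\cdot)+\alpha l_1+\beta l_2,\ l_1(\xi),\ l_2(\xi)\big),
$$
where $b_1$ is the polar form of $q_1$. At a general point of $P$, the forms $l_1,l_2$ are independent and $b_1$ is non-degenerate on the two-dimensional space $l_1=l_2=0$. So this linear map $\Bbbk^6\to\Bbbk^6$ is injective, hence bijective. By symmetry, we also obtain all values in (ii). Finally, the coefficients of $u_1^2$ and $u_2^2$ in $Q_3$ are non-zero, so adding multiples of $Q_3$ to $\delta Q_1$ and $\delta Q_2$ accounts for (iii).
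\end{proof}

Over $K$, let $V=\{Q_1=Q_2=0\}$. This complete intersection contains the smooth connected ample divisor $Q_3=0$, so it is geometrically integral. The projection $V\dashrightarrow\bbP^3$ to the $x$-coordinates is birational. Let $U\subseteq V$ be the chart $x_0=1$, let $\varphi_0=Q_3$, and let $\psi_i=x_i$ for $1\le i\le3$.

\begin{proposition}\label{prop:octic}
There are $T$ and $\gamma$ as in Theorem \ref{thm:criterion}.
\end{proposition}

\begin{proof}
The conics $C_i=\{l_i=q_i=0\}\subseteq\bbP^3$ are smooth and disjoint, and they span different planes. A $K$-line in the plane of $C_i$ through its strange point meets $C_i$ in a single geometric point. Since $K$ is perfect, this point is rational. So $C_i\cong\bbP^1_K$.

Let $(a_1,a_2)\in C_1\times C_2$ be general and let $\ell$ be the line through $a_1$ and $a_2$. On $\ell$, the linear form $l_i$ is non-zero and divides $q_i$, because both vanish at $a_i$. Hence, the equations $u_i=q_i/l_i$ lift $\ell$ to a line in $V$. Over a suitable open subset $T\subseteq C_1\times C_2$, we choose affine-linear parametrizations $\gamma$ of the intersections of these lines with $U$. Then (a) holds. Two general lines $\ell$ are skew, so (b) holds as well.

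The cone over $C_1$ with vertex at a general point of $\bbP^3$ meets $C_2$. Thus, the irreducible family of lines joining $C_1$ and $C_2$ covers $\bbP^3$, and $\gamma$ is dominant.
\end{proof}

\subsection{Surfaces of degree $10$}\label{ss:ten}
We use the description of these surfaces as quadric sections of the quintic del Pezzo threefold \cite{Mukai}, and verify what we need in characteristic $2$.

Let $W=\Bbbk^5$ and let $R$ be the homogeneous coordinate ring of $\bbP^6$. A linear map $\Bbbk^7\to\bigwedge^2W$ is the same as an alternating $5\times5$ matrix $M$ of linear forms. Let $\pi$ be the column of its signed $4\times4$ Pfaffians. For general $M$, these define a smooth threefold $V\subseteq\bbP^6$ of degree $5$, which is a linear section of $\Gr(2,W)$. By \cite{BE}, its coordinate ring has the free resolution
\begin{equation}\label{eq:resolution}
0\to R(-5)\xrightarrow{\ \pi\ }R(-3)^5\xrightarrow{\ M\ }R(-2)^5\xrightarrow{\ \pi^t\ }R.
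\end{equation}
Hence, a general quadric $Q$ cuts out a projectively normal K3 surface $S\subseteq V$ of degree $10$, whose ideal is generated by $\pi$ and $Q$. Let $P\subseteq\bbA^{70}\times\bbA^{28}$ be the open set of such pairs $(M,Q)$.

\begin{lemma}\label{lem:ten}
The variety $P$ dominates $\calF_6$.
\end{lemma}

\begin{proof}
Suppose that $(M,Q)$ and $(M',Q')$ define the same surface $S\subseteq\bbP^6$. No linear syzygy among the quadrics containing $S$ involves $Q$, since $V$ is integral and does not lie in a hyperplane. So, by \eqref{eq:resolution}, the columns of $M$ form a basis of these syzygies. The rows of $M$ are also linearly independent over $\Bbbk$. Therefore, the span of the entries of $\pi$ is the smallest space of quadrics that supports all linear syzygies. In particular, it is determined by $S$.

Replacing $M'$ by $\sigma M'\sigma^t$ with $\sigma\in\GL_5$ multiplies $\pi'$ by $\det(\sigma)(\sigma^t)^{-1}$, and every invertible matrix has this form. So we may assume that $\pi'=\pi$. Then $M'=M\rho$ for some $\rho\in\GL_5(\Bbbk)$. From $M\rho\pi=M'\pi'=0$ and \eqref{eq:resolution}, we get $\rho\pi\in\Bbbk\pi$. Thus, $\rho$ is a scalar. We conclude that the original $M'$ lies in the $\GL_5$-orbit of $M$.

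Given the polarized surface, there are thus at most $48$ parameters for its embedding in $\bbP^6$, at most $25$ for $M$, and $6$ for $Q$. The claim follows from $48+25+6=98-19$.
\end{proof}

Over $K$, let $U$ be an affine coordinate chart of $V$, let $\varphi_0=Q$, and let the $\psi_i$ be the six affine coordinates.

\begin{proposition}\label{prop:ten}
There are $T$ and $\gamma$ as in Theorem \ref{thm:criterion}.
\end{proposition}

\begin{proof}
We recall the classical family of lines on $V$. The threefold $V$ parametrizes the two-dimensional subspaces of $W$ that are isotropic for a general three-dimensional space $N$ of alternating forms. The forms of rank at most $2$ have codimension $3$, so every non-zero $\omega\in N$ has a one-dimensional kernel $\langle e_\omega\rangle$. For $0\ne e\in W$, consider the map $N\to(W/e)^*$ given by $\eta\mapsto\eta(e,\cdot)$. The $3\times4$ matrices of rank at most $1$ have codimension $6>\dim\bbP(W)$, so this map always has rank at least $2$. For $e=e_\omega$, it has rank exactly $2$. Thus, the common kernel $W_\omega$ of the linear forms $\eta(e_\omega,\cdot)$ has dimension $3$, and
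$$
\ell_\omega=\{E\in\Gr(2,W) : e_\omega\in E\subseteq W_\omega\}
$$
is a line in $V$. These lines form a $\bbP^1$-bundle over $\bbP(N)\cong\bbP^2_K$.

Let $E$ be a geometric point of $V$. The contraction map $E\otimes N\to(W/E)^*$ has a kernel of dimension at least $3$. Its projectivization meets the Segre threefold in $\bbP(E\otimes N)\cong\bbP^5$. Hence, $e_\omega\in E$ for some $\omega$, and then $E\in\ell_\omega$. So the lines cover $V$.

Over a suitable open subset $T\subseteq\bbP(N)$, we obtain a dominant family $\gamma$ of affine lines in $U$, and (a) holds. If (b) failed, all $\ell_\omega$ would pass through one point at infinity. Then $V$ would be a cone, but it is smooth of degree $5$.
\end{proof}

\subsection{Unirationality}

\begin{theorem}\label{thm:char2}
If $p=2$ and $3\le g\le6$, then $\calF_{g,n}$ is unirational for every $n$.
\end{theorem}

\begin{proof}
In each case, $P$ is rational. It dominates $\calF_g$ by Section \ref{ss:quartic} and Lemmas \ref{lem:sextic}, \ref{lem:octic} and \ref{lem:ten}. By Propositions \ref{prop:quartic}, \ref{prop:sextic}, \ref{prop:octic} and \ref{prop:ten} and Remark \ref{rem:setup}, Corollary \ref{cor:criterion} applies.
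\end{proof}

\section{Characteristics $3$ and $5$}

\subsection{Uniruledness}
For uniruledness, the family of additive curves does not have to be unirational. We consider the following three situations, in which $U$ is an affine chart of a threefold $Y$.
\begin{enumerate}
\item[(A)] $(p,g)=(3,3)$, $Y=\bbP^3$, $U=\bbA^3$, and $\varphi$ is a polynomial of degree $4$.
\item[(B)] $(p,g)=(3,4)$, $Y\subseteq\bbP^4$ is a smooth quadric, $U=Y\cap\bbA^4$, and $\varphi$ is a polynomial of degree $3$.
\item[(C)] $(p,g)=(5,2)$, $Y=\bbP(1,1,1,3)$, $U=\bbA^3$, and $\varphi=w^2-f(x,y)$ with $\deg f=6$.
\end{enumerate}
Let $S_t\subseteq Y$ be the surface defined by the homogenization of $\varphi-t$. In each case, the surfaces $S_0$ dominate $\calF_g$. For (A) and (C), the counts of Section \ref{ss:quartic} and Proposition \ref{prop:deg2} apply. In (B), we have $\dim|\calO_Y(3)|-\dim\operatorname{Aut}(Y)=29-10=19$.

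\begin{lemma}\label{lem:moving}
For general $\varphi$, the smooth members of the pencil $S_t$ are not all isomorphic as polarized surfaces.
\end{lemma}

\begin{proof}
As $\calF_g$ is separated, the condition is open and one example suffices. Fix $o\in U$ and take $\varphi$ general among those for which $S_0$ is singular at $o$; in (C), we take $o$ in the plane $w=0$. By Bertini's theorem, applied in (C) to the branch curve, $S_0$ is smooth elsewhere. Since $p\ne2$, the point $o$ is a non-degenerate, hence isolated, critical point of $\varphi$. So $S_0$ has one ordinary double point. The non-smooth locus of the pencil is proper over the $t$-line, and its only point over $t=0$ is isolated. Thus, the general $S_t$ is smooth.

We now argue as in \cite{MM}. Suppose that all smooth members are isomorphic to one polarized surface $S$. After a finite base change, we obtain a normal family $\calS$ over a discrete valuation ring $\calO$ with special fiber $S_0$, and a polarized isomorphism between the generic fibers of $\calS$ and $S_\calO$. A divisor that is exceptional over the regular scheme $S_\calO$ is birationally ruled \cite[VI.1.2]{Kollar}, while $S_0$ is birational to a K3 surface. So $\calS\dashrightarrow S_\calO$ identifies the generic points of the special fibers and is an isomorphism in codimension one. It identifies relatively ample line bundles, hence it is an isomorphism. This is impossible, because $S_0$ is singular.
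\end{proof}

\begin{lemma}\label{lem:through}
Suppose that $S_0$ is smooth and that $a\in S_0\cap U$ lies on no smooth rational curve of degree $1$ in $S_0$. Then there is a morphism $\gamma:\bbA^1\to U$ such that $\gamma(0)=a$ and $\varphi\circ\gamma$ is a non-zero additive polynomial.
\end{lemma}

\begin{proof}
Let $e_j$ denote the coefficient of $z^j$ in $\varphi\circ\gamma$. In (A) and (B), take $\gamma(z)=a+zv$, so that $e_j$ is a form of degree $j$ in $v$. In (A), we need $e_2=e_4=0$, and these equations have a solution in $\bbP^2$. In (B), the directions of the lines in $Y$ through $a$ form a projective conic, on which the single equation $e_2=0$ has a solution.

In (C), write $a=(x_0,y_0,w_0)$ and take
$$
\gamma(z)=\big(x_0+v_1z,\ y_0+v_2z,\ w_0+w_1z+w_2z^2+w_3z^3\big).
$$
The four equations $e_2=e_3=e_4=e_6=0$ in the five unknowns $v_1,v_2,w_1,w_2,w_3$ vanish at the origin, so they have a non-zero solution. For this solution $(v_1,v_2)\ne0$, since otherwise $e_6=e_4=e_2=0$ gives $w_3=w_2=w_1=0$.

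In all cases, $\varphi\circ\gamma$ is additive. If it were zero, the closure of the image of $\gamma$ would be a smooth rational curve of degree $1$ in $S_0$ through $a$.
\end{proof}

\begin{theorem}\label{thm:uniruled}
If $(p,g)\in\{(3,3),(3,4),(5,2)\}$, then $\calF_{g,n}$ is uniruled for every $n$.
\end{theorem}

\begin{proof}
Let $\varphi$ be generic, let $(a_1,\dots,a_n)$ be the generic point of $S_0^n$, and let $\Omega$ be an algebraic closure of its residue field. A K3 surface contains only finitely many smooth rational curves of degree $1$. So Lemma \ref{lem:through}, applied over $\Omega$, gives curves $\gamma_i$ with $\gamma_i(0)=a_i$ such that $A_i=\varphi\circ\gamma_i$ is additive and non-zero.

The group $\{A_1(z_1)=\dots=A_n(z_n)=t\}$ is finite and surjective over the $t$-line, and its reduced identity component is isomorphic to $\bbG_a$. On this component, the assignment
$$
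(z_1,\dots,z_n,t)\mapsto\big(S_t,\gamma_1(z_1),\dots,\gamma_n(z_n)\big)
$$
defines a rational map $\bbA^1_\Omega\dashrightarrow(\calF_{g,n})_\Omega$. It is defined at the origin and sends it to a geometric generic point of $\calF_{g,n}$. By Lemma \ref{lem:moving}, it is not constant. Hence, $\calF_{g,n}$ is uniruled \cite[IV.1.3]{Kollar}.
\end{proof}

\subsection{Comparison with characteristic $0$}
The complex bounds in Table \ref{tbl:comparison} are taken from \cite[\S 1]{Ma}. The last three columns list the properties that we have proved for \emph{every} $n$. An empty entry means that we have no result.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$g$ & Unirational over $\mathbb{C}$ & $\kappa\ge0$ over $\mathbb{C}$ & $p=2$ & $p=3$ & $p=5$\\
\hline\hline
$2$ & $n\le38$ & $n\ge56$ & unirational & unirational & uniruled\\ \hline
$3$ & $n\le34$ & $n\ge35$ & unirational & uniruled & \\ \hline
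$4$ & $n\le29$ & $n\ge30$ & unirational & uniruled & \\ \hline
$5$ & $n\le18$ & $n\ge21$ & unirational & & \\ \hline
$6$ & $n\le22$ & $n\ge23$ & unirational & & \\ \hline
\end{tabular}
\medskip
\caption{The birational type of $\calF_{g,n}$}
\label{tbl:comparison}
\end{table}

\end{document}
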